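\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newenvironment{pf}{\proof[\proofname]}{\endproof}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cdeg}{\operatorname{c.\!deg}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Toric residue as an integral over the polytope}
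\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the projective toric variety of an $n$-dimensional lattice
polytope $P$. A theorem of Soprounov identifies the toric residue of
$n+1$ invariant divisors covering the boundary of $X$ with the degree of
a map from $\p P$ to the boundary of a simplex. We give a short proof of
this theorem. A partition of unity on $P$ is a map from $P$ to a simplex,
and its pull-back under the moment map converts the \v Cech cocycle
defining the residue into a differential form. Integrating out the angles
leaves the integral of the Jacobian of that map, which computes its degree.
\end{abstract}

\maketitle

\section*{Introduction}

The toric residue is a linear functional attached to $n+1$ divisors with
empty intersection on a complete toric variety of dimension $n$. It was
defined by Cox \cite{C} for divisors in one ample class, and by Cattani,
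Cox, and Dickenstein \cite{CCD} in general. The transformation law of
\cite{CCD} often reduces its computation to the case of divisors invariant
under the torus $\T$. This case was settled by Soprounov \cite{S2}, and his
result underlies the construction of elements of residue one by Khetan and
Soprounov \cite{KS}.

The result is as follows. Let $X$ be the toric variety of a lattice
polytope $P$, and let $Z_0,\dots,Z_n$ be effective invariant divisors with
no common point whose supports cover $X\setminus\T$. The components of
$Z_i$ correspond to some facets of $P$; call their union $C_i$. Map
$\p P$ to the boundary of an $n$-simplex so that $C_i$ goes into the
$i$-th facet. Then the degree of this map, called the combinatorial
degree, equals the residue of the invariant form
$\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$ with respect to
$Z_0,\dots,Z_n$ (\cite{S2}, Theorems 2.2 and 2.3).

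The proof in \cite{S2}, the only one we know of, turns each side into a
signed count of cones of a simplicial fan. For the residue this relies on
the expansion into Grothendieck residues on orbifolds (\cite{CCD},
Theorem~0.4), which is proved with residual currents. For the degree it
relies on the flag formula of \cite{S1}. Invariance of the degree under
polar duality and subdivision is then needed to reach non-simplicial fans,
and one more reduction to allow the $Z_i$ common components.

We use none of these steps. Choose a partition of unity $f_0,\dots,f_n$ on
$P$ with $f_i$ vanishing near $C_i$. On the one hand, $f=(f_0,\dots,f_n)$
is a map to the simplex of the kind that defines the combinatorial degree.
On the other hand, composed with the moment map it is a partition of unity
subordinate to the cover of $X$ that defines the residue. Both numbers turn
out to equal
$$n!\int_P df_1\wedge\dots\wedge df_n$$
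(Proposition~\ref{P:degree} and Theorem~\ref{T:main}). The argument is the
same for all $P$ and all $Z_i$. Besides textbook facts, it uses only the
basic properties of the trace map listed in Section~\ref{S:def}.

The tools are classical. Lemma~\ref{L:dolbeault} is the usual passage from
\v Cech cocycles to forms (\cite{BT}, \S\S8--9; \cite{GH}, Chapter~5). The
closest earlier computation is that of Cox (\cite{C}, Proposition~6.1), who
applied it to sections $F_i$ of one ample bundle, with the weights
$|F_i|^2/\sum_j|F_j|^2$. Lemma~\ref{L:moment} is a standard fact about the
moment map (\cite{F}, Section~4.2); the convexity proof we recall also
appears in \cite{B}, where it serves to compute degrees of real polynomial
maps on the Newton polytope. Local degrees of a similar kind entered
residue theory through the topological work of Gelfond and Khovanskii
\cite{GKh}. What we add is the use of a single partition of unity, taken on
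the polytope, for both sides of the theorem.

\section{Combinatorial degree}\label{S:cdeg}

\subsection{Simplicial coloring}
Let $P\subset\R^n$ be a convex polytope of dimension $n\geq1$, oriented by
the coordinates of $\R^n$. We orient the simplex
$$\D=\{(y_0,\dots,y_n)\in\R^{n+1}\ |\ y_i\geq0,\ y_0+\dots+y_n=1\}$$
by the coordinates $y_1,\dots,y_n$. In these coordinates it has volume
$1/n!$.

A {\it simplicial coloring} of $P$ is a tuple $C=(C_0,\dots,C_n)$ of unions
of facets whose union is $\p P$ and whose intersection is empty. A facet
may lie in several of the $C_i$, and some $C_i$ may be empty.

Call a continuous map $f=(f_0,\dots,f_n):\p P\to\D$ {\it characteristic} if
$f_i$ vanishes on $C_i$ for every $i$. Such a map takes values in $\p\D$,
because the $C_i$ cover $\p P$. Convex combinations of characteristic maps
are characteristic, so any two of them are homotopic as maps to $\p\D$.

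\begin{Def}[\cite{S2}]
The {\it combinatorial degree} $\cdeg C$ is the degree of a characteristic
map $\p P\to\p\D$ (taken in reduced homology if $n=1$).
\end{Def}

In \cite{S2} one asks that each face $G$ be mapped into
$\{y_i=0\text{ whenever }G\subset C_i\}$, which is the same condition.
Polytopes with the same normal fan are related by an orientation-preserving
homeomorphism matching their facets, so $\cdeg C$ depends only on the fan
and the colors of its rays.

\subsection{Integral formula}
The open sets $\R^n\setminus C_i$ cover $\R^n$. Hence there are smooth
functions $f_0,\dots,f_n$ on $\R^n$ with
\begin{equation}\label{e:partition}
f_i\geq0,\qquad f_0+\dots+f_n=1,\qquad \supp f_i\cap C_i=\emptyset.
\end{equation}
They define a map $f:P\to\D$ whose restriction to $\p P$ is characteristic.

\begin{Prop}\label{P:degree}
If the $f_i$ satisfy \eqref{e:partition}, then
$$\cdeg C=n!\int_P df_1\wedge\dots\wedge df_n.$$
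\end{Prop}

\begin{pf}
By Sard's theorem almost every $y\in\D$ is an interior point and a regular
value of $f$. The preimages of such a $y$ are interior points of $P$, and
their number, counted with the sign of the Jacobian, is the degree of
$f:(P,\p P)\to(\D,\p\D)$. This is also the degree of $f$ on the boundary,
that is, $\cdeg C$. By the change of variables formula, the integral of the
Jacobian is therefore $\cdeg C$ times the volume of $\D$.
\end{pf}

\section{Toric residue}

\subsection{Residue and trace}\label{S:def}
From now on $P$ is a lattice polytope,
$$P=\{u\in\R^n\ |\ \langle u,v_j\rangle\geq-a_j,\ 1\leq j\leq r\},$$
where $v_j$ is the primitive inner normal to the facet $\G_j$. Let $X$ be
the toric variety of the normal fan of $P$; every projective toric variety
arises in this way. The facet $\G_j$ corresponds to an irreducible
invariant divisor $D_j$ and to a variable $x_j$ of the homogeneous
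coordinate ring $S=\C[x_1,\dots,x_r]$. The basis of $\Z^n$ that orients $P$
also gives coordinates $t_1,\dots,t_n$ on $\T$, and it fixes the sign of
the Euler form (\cite{C}, proof of Proposition~4.1):
$$\Omega=x_1\cdots x_r\,\omega_0,\qquad
\omega_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$

Let $F_0,\dots,F_n\in S$ be homogeneous with no common zero on $X$, and let
$U_i\subset X$ be the complement of the zero locus of $F_i$. If $H\in S$
has degree $\sum_i\deg F_i-\sum_j\deg x_j$, then
$\omega=H\Omega/(F_0\cdots F_n)$ is a section over $U_0\cap\dots\cap U_n$
of the sheaf $\widehat\Omega^n_X$ of Zariski $n$-forms. So it is a \v Cech
$n$-cocycle for the cover $(U_0,\dots,U_n)$, and the {\it toric residue}
\cite{C,CCD} is the trace of its class:
$$\Res_F(H)=\Tr_X[\omega],\qquad \Tr_X:H^n(X,\widehat\Omega^n_X)\to\C.$$

We need three standard properties of the trace.
\begin{enumerate}
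\item[(T1)] If $\pi:Y\to X$ is the birational morphism given by a
refinement of the fan, then $\Tr_X=\Tr_Y\circ\,\pi^*$ (see \cite{CCD},
proof of Proposition~2.4).
\item[(T2)] If $Y$ is smooth and projective, and a class in
$H^n(Y,\Omega^n_Y)$ has the $(n,n)$-form $\eta$ as a Dolbeault
representative, then its trace is $c_n\int_Y\eta$. The constant $c_n$
depends only on $n$ (see \cite{C}, Appendix).
\item[(T3)] The trace is normalized so that $\Res_{(x_0,\dots,x_n)}(1)=1$
on $\PP^n$, where $t_k=x_k/x_0$ (see \cite{C}, proof of Theorem~5.1).
\end{enumerate}

\subsection{Two classical lemmas}
We include the proofs, as they are short.

\begin{Lemma}\label{L:dolbeault}
Let $V_0,\dots,V_n$ be an open cover of a complex $n$-manifold $Y$, and let
$\phi_0,\dots,\phi_n$ be a smooth partition of unity with
$\supp\phi_i\subset V_i$. Let $\omega$ be a holomorphic $n$-form on
$V=V_0\cap\dots\cap V_n$. Then $[\omega]\in H^n(Y,\Omega^n_Y)$ has a
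Dolbeault representative $\eta$ with
$$\eta|_V=(-1)^n\,n!\ d\phi_n\wedge\dots\wedge d\phi_1\wedge\omega.$$
\end{Lemma}

\begin{pf}
We use alternating \v Cech cochains. Let $\cZ^q$ be the sheaf of smooth
$\dbar$-closed $(n,q)$-forms, so that $\cZ^0=\Omega_Y^n$. The Dolbeault
isomorphism is induced by the composite of the connecting maps
$H^{p-1}(Y,\cZ^{q+1})\to H^p(Y,\cZ^q)$, $p+q=n$, which send $[\dbar b]$ to
$[\delta b]$. Given a $p$-cocycle $c$ with values in $\cZ^q$, put
$b_{i_1\dots i_p}=\sum_j\phi_j\,c_{ji_1\dots i_p}$, each term being
extended by zero. Then $\delta b=c$, because $\delta c=0$ and
$\sum_j\phi_j=1$. Thus $[c]$ is the image of the class of the cocycle
$$(\dbar b)_{i_1\dots i_p}=\sum_j\dbar\phi_j\wedge c_{ji_1\dots i_p}.$$
Start from $c_{0\dots n}=\omega$ and repeat this step $n$ times. The result
is a $0$-cocycle, that is, a global form $\eta$, given on $V_0$ by
$$\eta=\sum_{j_1,\dots,j_n}
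\dbar\phi_{j_n}\wedge\dots\wedge\dbar\phi_{j_1}\wedge c_{j_1\dots j_n0}.$$
Only the $n!$ permutations of $(1,\dots,n)$ contribute, their terms are all
equal, and $c_{1\dots n0}=(-1)^n\omega$. Finally, $\dbar$ may be replaced
by $d$ since $\omega$ has type $(n,0)$.
\end{pf}

The monomials $\chi^u=\prod_jx_j^{\langle u,v_j\rangle+a_j}$, where $u$
runs over the vertices of $P$, are sections of the line bundle
$\mathcal O_X(\sum_ja_jD_j)$ with no common zero (\cite{F}, Section~3.4).
They define the {\it moment map}
$$\mu:X\to P,\qquad \mu=\frac{\sum_u|\chi^u|^2\,u}{\sum_u|\chi^u|^2}.$$
It is a morphism to a projective space followed by a smooth map to $\R^n$.
On $\T$ we write $t_k=\exp(s_k+\ii\,\theta_k)$.

\begin{Lemma}\label{L:moment}
We have $\mu(D_j)\subset\G_j$. On $\T$ we have $\mu=h(s)$, where $h$ is an
orientation-preserving diffeomorphism of $\R^n$ onto the interior of $P$.
\end{Lemma}

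\begin{pf}
The first claim holds because $\chi^u$ vanishes on $D_j$ unless $u\in\G_j$.
On $\T$ the map $\mu$ is the gradient $h$ of
$\ell(s)=\frac12\log\sum_ue^{2\langle u,s\rangle}$. The Hessian of $\ell$
is twice the covariance matrix of the vertices, taken with positive
weights, so it is positive definite. Hence $h$ is injective and open, with
positive Jacobian. If $w$ is an interior point of $P$, then
$\ell(s)-\langle w,s\rangle\geq\max_u\langle u-w,s\rangle$ tends to
infinity with $|s|$. At its minimum $h(s)=w$.
\end{pf}

\subsection{Residue of monomials}
For monomials $z_0,\dots,z_n\in S$ put
$$Z_i=\bigcup_{x_j|z_i}D_j,\qquad C_i=\bigcup_{x_j|z_i}\G_j.$$
Thus $Z_i$ is the zero locus of $z_i$ on $X$. The following statement is
Theorem~2.3 of \cite{S2}. Theorem~2.2 there is the case
$z_0\cdots z_n=x_1\cdots x_r$, in which the residue is $\Res_z(1)$.

\begin{Th}[Soprounov]\label{T:main}
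Suppose that $x_1\cdots x_r$ divides $z_0\cdots z_n$ and that the $z_i$
have no common zero on $X$. Then $C=(C_0,\dots,C_n)$ is a simplicial
coloring of $P$, and
$$\Res_z\left(\frac{z_0\cdots z_n}{x_1\cdots x_r}\right)=\cdeg C.$$
\end{Th}

\begin{pf}
By the first assumption the $C_i$ cover $\p P$ and the $Z_i$ cover
$X\setminus\T$. If the $C_i$ had a common point, they would have a common
vertex, and the corresponding fixed point of $X$ would lie on every $Z_i$.
So $C$ is a simplicial coloring. The cocycle defining the residue is
$\Omega/(x_1\cdots x_r)=\omega_0$, on the set $U_0\cap\dots\cap U_n=\T$.

Let $\pi:Y\to X$ be any projective toric resolution of singularities
(\cite{CLS}, Theorem~11.1.9). The sets $V_i=\pi^{-1}(U_i)$ cover $Y$, their
intersection is $\T$, and $\pi^*[\omega_0]$ is the class of $\omega_0$ for
this cover. Choose $f_i$ as in \eqref{e:partition} and put
$$\phi_i=f_i\circ\mu\circ\pi.$$
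These functions form a smooth partition of unity on $Y$. By
Lemma~\ref{L:moment} we have $\mu(Z_i)\subset C_i$, so
$\supp\phi_i\subset V_i$. Let $\eta$ be the form that
Lemma~\ref{L:dolbeault} gives for $\omega_0$. By (T1) and (T2) the residue
equals $c_n\int_Y\eta=c_n\int_\T\eta$.

On $\T$ the functions $\phi_i=f_i(h(s))$ depend on $s$ only. Therefore
$$d\phi_n\wedge\dots\wedge d\phi_1=J(s)\,ds_n\wedge\dots\wedge ds_1,$$
where $J$ is the Jacobian of $(f_1,\dots,f_n)\circ h$. This form
annihilates every term of $\omega_0=\bigwedge_k(ds_k+\ii\,d\theta_k)$ that
contains some $ds_k$, and so
$$\eta|_\T=(-\ii)^n\,n!\,J(s)\
ds_1\wedge d\theta_1\wedge\dots\wedge ds_n\wedge d\theta_n.$$
Integrate over the angles, change variables by $h$, and apply
Proposition~\ref{P:degree}:
$$\int_\T\eta=(-2\pi\ii)^n\,n!\int_Pdf_1\wedge\dots\wedge df_n
=(-2\pi\ii)^n\cdeg C.$$

Thus the residue is $c_n(-2\pi\ii)^n\cdeg C$ for all $X$ and $z$. To find
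the constant, take $X=\PP^n$ and $z_i=x_i$, with $P$ the convex hull of the
origin and the basis vectors. The map
$u\mapsto(1-\sum_ku_k,u_1,\dots,u_n)$ is characteristic and has degree one,
and the residue is one by (T3). Hence $c_n(-2\pi\ii)^n=1$.
\end{pf}

\begin{Rem}
Sign conventions for the trace and for the Dolbeault isomorphism vary in
the literature (see \cite{V}, Section~6). They only affect $c_n$, which the
proof recovers from (T3). Replacing the basis of $\Z^n$ by one of the
opposite orientation changes the sign of both sides of
Theorem~\ref{T:main}.
\end{Rem}

\begin{Example}
Let $P$ be a lattice polygon with $3d$ edges, colored
$0,1,2,0,1,2,\dots$ counterclockwise, and let $z_i$ be the product of the
variables of color $i$. A characteristic map winds $d$ times around
$\p\D$, so $\Res_z(1)=d$, whatever the singularities of $X$.
\end{Example}

\end{document}
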